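\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\CH{\operatorname{CH}}
\def\Pic{\operatorname{Pic}}
\def\reg{{\mathrm{reg}}}

\title{Breaking elliptic curves on holomorphic\\ symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2cm}

\begin{abstract}
We prove a bend-and-break theorem for elliptic curves on projective irreducible holomorphic symplectic varieties of dimension at least four and of any deformation type. Every covering family of elliptic curves degenerates, in codimension one, to unions of rational curves and an elliptic curve of smaller degree. Hence, in contrast with K3 surfaces, these varieties are never covered by their elliptic curves of least degree. Among singular symplectic varieties with a unique symplectic form, the only exceptions come from abelian varieties and products of K3 surfaces.
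\end{abstract}

\vspace{0.4cm}

Let $X$ be a complex projective irreducible holomorphic symplectic (IHS) variety of dimension $2n$. By an \emph{elliptic curve} on $X$ we mean an irreducible curve of geometric genus one. For a general polarized K3 surface, the theorem of Bogomolov and Mumford \cite{MM} has two parts: the primitive curve class is represented by a rational curve, and it is represented by elliptic curves which cover the surface. Mongardi and Ottem \cite{MO} extended the first part to varieties of $K3^{[n]}$ type and of generalized Kummer type. This is what gives the integral Hodge conjecture for their 1-cycles.

This paper is about the second part. Pacienza asked whether a very general polarized IHS variety is covered by elliptic curves (see \cite{Voi22}). The question is closely tied to Lang's conjecture that a variety which is not of general type is swept out by images of abelian varieties (see \cite{Voi04}). We show that the second part of the Bogomolov--Mumford theorem fails for \emph{every} projective IHS variety of dimension at least four.

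A \emph{covering family of elliptic curves} is an irreducible closed subvariety $M$ of a Kontsevich space $\overline M_1(X,\beta)$ whose general point is the normalization map of an elliptic curve, and whose curves cover $X$. We call a stable map of genus one \emph{broken} if its domain is reducible and its image contains an elliptic curve. The cycle of such a map is $mE+R$, where $E$ is an elliptic curve, $m\geq 1$, and $R$ is a non-zero effective sum of rational curves.

\begin{theorem}\label{main}
Let $X$ be a projective IHS variety of dimension $2n\geq 4$, and let $M$ be a covering family of elliptic curves on $X$. Then $M$ contains a subvariety of dimension $2n-2$ whose general member is broken. The elliptic components of these broken curves sweep out a subvariety of codimension at most two in $X$.
\end{theorem}

Here $\dim M=2n-1$ (Remark \ref{dimension}), so the curves break in codimension one. There is no assumption on the deformation type, the Betti numbers or the Picard number. For singular varieties the method also identifies the exceptions:

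\begin{theorem}\label{singular}
Let $Y$ be a projective symplectic variety with $h^0(Y_\reg,\Omega^2)=1$. Either the conclusion of Theorem \ref{main} holds for every covering family of elliptic curves on $Y$, or $Y$ has a finite quasi-\'etale cover which is an abelian variety or a product of K3 surfaces with at most ADE singularities.
\end{theorem}

Both exceptions occur (Example \ref{sharp}). The consequence announced above is the following.

\begin{corollary}\label{least}
Let $X$ be a projective IHS variety of dimension at least four, with any polarization. The elliptic curves of least degree on $X$ lie in a proper Zariski closed subset. In particular, if $X$ has Picard number one, it is not covered by elliptic curves of primitive class.
\end{corollary}

These results do not settle Pacienza's question. They constrain covering families of every degree, but they exclude them only in small degree.

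For the variety of lines on a general cubic fourfold, Corollary \ref{least} follows from the explicit description of the elliptic curves of minimal degree by Nesterov and Oberdieck \cite{NO}. Voisin \cite{Voi22} bounded from below the genus of the fibres of a rational fibration in curves on a very general IHS variety. That is the case where only one curve passes through a general point. She also observed in \cite{Voi04} that a covering family of elliptic curves yields a uniruled divisor when the $j$-invariant tends to infinity. Such degenerations exist on K3 surfaces too. In the degenerations of Theorem \ref{main}, the $j$-invariant stays finite.

As in \cite{Voi22}, we study the pull-back of the symplectic form to the family, using Mumford's theorem on zero-cycles \cite{Mum}. We also use the Wirtinger inequality for a hyperk\"ahler metric, which Verbitsky \cite{Ver} applied to trianalytic subvarieties. The new step is to compute one intersection number in two ways. The group law of the curves shows that only broken curves contribute to it. The Ricci-flat metric shows that it is strictly negative unless the holonomy is reducible.

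\section{Preliminaries}

A \emph{symplectic variety} is a normal variety $Y$ with a symplectic form $\sigma$ on $Y_\reg$ which extends to a holomorphic form on a resolution $\nu:X\to Y$. Such a variety has canonical singularities and trivial canonical bundle \cite{Bea00}.

Throughout, $Y$ is a projective symplectic variety of dimension $2n\geq 4$ with $H^0(Y_\reg,\Omega^2)=\CC\sigma$. We fix a projective resolution $\nu:X\to Y$ and an ample line bundle $H$ on $Y$. For Theorem \ref{main} one takes $X=Y$ to be an IHS variety, meaning that it is in addition smooth and simply connected.

\subsection{Zero-cycles}

The fibres of $\nu$ are rationally chain connected \cite{HM}. It follows that
$$\nu_*:\CH_0(X)_\QQ\to\CH_0(Y)_\QQ$$
is an isomorphism. Its inverse sends a point $y$ to the class of any point over $y$. This respects rational equivalence because every curve in $Y$ is dominated by a curve in $X$.

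\begin{lemma}\label{mumford}
Let $W$ be a smooth projective variety, let $f_i:W\to X$ be finitely many morphisms, and let $m_i\in\ZZ$. Put
$$c(w)=\sum m_i[\nu f_i(w)]\in\CH_0(Y)_\QQ,\qquad \tau=\sum m_if_i^*\sigma .$$
\begin{itemize}
\item[(i)] If $c=0$ on a dense open subset of $W$, then $\tau=0$.
\item[(ii)] If, on a dense open subset of $W$, the function $c$ is constant along the fibres of a dominant map to a variety $V$, then $\tau^j=0$ whenever $2j>\dim V$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\nu_*$ is an isomorphism, (i) is Mumford's theorem \cite{Mum} (see also \cite[Proposition 10.24]{VoiII}).

For (ii), choose a subvariety $V'$ of the given open set which is dominant and generically finite over $V$. Let $W'$ be a smooth projective model of a component of the fibre product with $V'$ over $V$ which dominates both factors. By (i), the two pull-backs of $\tau$ to $W'$ agree. One of them comes from $V'$, so its $j$-th power vanishes when $2j>\dim V$.
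\end{proof}

\subsection{The Ricci-flat metric}\label{metric}

The class $c_1(H)$ contains a unique closed positive current $\omega$ with bounded local potentials whose restriction to $Y_\reg$ is a Ricci-flat K\"ahler metric. The form $\sigma$ is parallel for this metric. For smooth $Y$ these are the theorems of Yau and Bochner (see \cite{Bea83}). In general they are proved in \cite{EGZ} and \cite[Theorem A]{GGK}.

At a point of $Y_\reg$ we can write $\sigma=\sum\lambda_i\,e_i^*\wedge f_i^*$ in a unitary basis $e_1,f_1,\dots,e_n,f_n$, with $\lambda_i>0$. The sum of the terms with a given value of $\lambda_i$ is invariant under the holonomy group. It therefore extends to a parallel, hence holomorphic, 2-form on $Y_\reg$. So all the $\lambda_i$ are equal, and we rescale $\sigma$ so that at every point
\begin{equation}\label{normalform}
\sigma=e_1^*\wedge f_1^*+\dots+e_n^*\wedge f_n^*
\end{equation}
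in a suitable unitary basis.

\subsection{A Wirtinger inequality}

Let $T$ be a Hermitian vector space with a 2-form $\sigma$ as in \eqref{normalform}. We give $\bigwedge T^*$ the Hermitian product for which the monomials in the $e_i^*,f_i^*$ are orthonormal.

\begin{lemma}\label{wirtinger}
Suppose that $\sigma=\sigma_0+\sigma_1$, where $\sigma_0,\sigma_1\in\bigwedge^2T^*$ satisfy $\sigma_0^n=0$ and $\sigma_1^2=0$. Put
\begin{equation}\label{alphas}
\alpha_0=\frac{\sigma_0^{n-1}}{(n-1)!},\qquad \alpha_1=\frac{\sigma_1\wedge\sigma_0^{n-2}}{(n-2)!}.
\end{equation}
Then $P=\ker\sigma_0$ is a plane, and
$$\langle\alpha_1,\alpha_0\rangle=1-|\alpha_0|^2\leq 0 .$$
If equality holds, the Hermitian and the symplectic orthogonal complements of $P$ coincide.
\end{lemma}

\begin{proof}
Let $\Omega=\sigma^n/n!$, which has norm one, and let $\alpha=\sigma^{n-1}/(n-1)!$. The hypotheses give
$$\alpha=\alpha_0+\alpha_1,\qquad \alpha_0\wedge\sigma=\Omega .$$
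In particular $\alpha_0\neq0$, so $\sigma_0$ has rank $2n-2$ and $P$ is a plane. By \eqref{normalform}, every $(2n-2)$-form $\gamma$ satisfies $\gamma\wedge\sigma=\langle\gamma,\alpha\rangle\Omega$. Hence $\langle\alpha_0,\alpha\rangle=1$, and so $\langle\alpha_1,\alpha_0\rangle=1-|\alpha_0|^2$.

Let $u,v$ be a unitary basis of $P$. The form $\alpha_0$ is pulled back from a top-degree form on $T/P$. Therefore
$$1=|\alpha_0\wedge\sigma|=|\alpha_0|\,|\sigma(u,v)| .$$
Let $J$ be the antilinear isometry with $Je_i=f_i$ and $Jf_i=-e_i$. Then $\sigma(x,y)=\langle y,Jx\rangle$ for all $x,y\in T$. Thus $|\sigma(u,v)|\leq1$, and $|\alpha_0|\geq 1$.

In case of equality $v$ is proportional to $Ju$, so $JP=P$. The last assertion follows, because the symplectic complement of $P$ is the Hermitian complement of $JP$.
\end{proof}

\section{Covering families of elliptic curves}\label{families}

The following example is a guide to the proof. Let $S$ be a projective K3 surface, and let $\Sigma\to S$ be a one-parameter family of elliptic curves $E$ covering $S$. The curves $E+x$, for $x\in S$, cover the Hilbert scheme $S^{[2]}$. They give a rational map $\Sigma\times S\dashrightarrow S^{[2]}$. The symplectic form pulls back to the sum of a form $\sigma_1$ from $\Sigma$ and a form $\sigma_0$ from $S$.

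For the product metric on the symmetric square $S^{(2)}$, these two forms are orthogonal. For a Ricci-flat metric on $S^{[2]}$ they cannot be, by Lemma \ref{wirtinger} and the irreducibility of the holonomy. The difference is accounted for by the divisor $\{x\in E\}$ in the parameter space, along which the curve $E+x$ acquires a fibre of the Hilbert--Chow morphism. We will see that every covering family behaves in this way.

\medskip

Let $M$ be a covering family of elliptic curves on $Y$, of $H$-degree $k$. After cutting by general hyperplanes we may assume that $\dim M=2n-1$. The stack of stable maps is a proper Deligne--Mumford stack. So there is a smooth projective variety $B$ with a generically finite surjection $B\to M$ induced by a family of stable maps
$$p:\cC\to B,\qquad e:\cC\to Y .$$
The variety $\cC$ is irreducible of dimension $2n$, and $e$ is generically finite. Let $U\subset B$ be the open set of all points $b$ such that $\cC_b$ is smooth.

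The geometric generic fibre of $p$ has a point $s$ with $\cO(ks)\simeq e^*H$. Replacing $B$ by a further smooth generically finite cover, we may assume that $s$ is a section of $p$. Let $\iota$ be the inversion of the elliptic scheme $(\cC_U,s)\to U$.

Choose a smooth projective variety $Z$ and a birational morphism $\mu:Z\to\cC$ such that $e\mu$ lifts to a morphism $\varphi:Z\to X$, and such that $\iota$ acts regularly on $Z$. To obtain $Z$, take a smooth model dominating $\cC$ and $X$, and then an equivariant resolution of the graph of $\iota$. We write
$$\pi=p\mu:Z\to B,\qquad \psi=e\mu=\nu\varphi:Z\to Y,\qquad h=\psi^*c_1(H).$$
Note that $\pi\iota=\pi$. Finally, we decompose
$$\varphi^*\sigma=\sigma_0+\sigma_1,\qquad \iota^*\sigma_0=\sigma_0,\quad \iota^*\sigma_1=-\sigma_1 .$$

\begin{lemma}\label{split}
We have $\sigma_0^n=0$ and $\sigma_1^2=0$.
\end{lemma}

\begin{proof}
The form $\varphi^*\sigma$ descends to a closed holomorphic form on the smooth variety $\cC_U$. Over a small ball $U'\subset U$, write the family as $(U'\times\CC)/(\ZZ+\ZZ t(b))$. Let $z$ be the coordinate on $\CC$, with $s=\{z=0\}$. On $U'\times\CC$ the form becomes
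$$\eta\wedge dz+\rho,$$
where $\eta$ and $\rho$ involve only differentials from $U'$.

The coefficients of $\eta$ are holomorphic and doubly periodic in $z$, so they do not depend on $z$. Closedness then gives $\partial\rho/\partial z=-d\eta$, that is, $\rho=\rho|_{z=0}-z\,d\eta$. Invariance under $z\mapsto z+1$ forces $d\eta=0$, so $\rho$ does not depend on $z$ either.

Since $\iota$ is $z\mapsto -z$, we find $\sigma_1=\eta\wedge dz$ and $\sigma_0=\rho$. The first form is decomposable. The second is pulled back from a manifold of dimension $2n-1$.
\end{proof}

We chose the section $s$ in order to make $h$ symmetric over $U$.

\begin{lemma}\label{symmetric}
There are prime divisors $G_i\subset Z$ with $\pi(G_i)\subset B\setminus U$, and integers $a_i$, such that
$$h-\iota^*h=\sum a_i[G_i].$$
\end{lemma}

\begin{proof}
The line bundle $e^*H\otimes\cO(-ks)$ on $\cC_U$ is trivial on the generic fibre. As $\cC_U\to U$ is smooth with connected fibres, this line bundle is pulled back from $U$. Hence $\iota^*e^*H\simeq e^*H$ on $\cC_U$. It follows that $\psi^*H\otimes\iota^*\psi^*H^{-1}$ is trivial on $\pi^{-1}(U)$.
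\end{proof}

Next we read off the geometry of a degeneration from the restrictions of $\sigma_0$ and $\sigma_1$. For a prime divisor $G\subset Z$, restriction to $G$ will mean pull-back to a resolution of $G$.

\begin{lemma}\label{boundary}
Let $G\subset Z$ be a prime divisor with $\pi(G)\subset B\setminus U$, and let $N$ be its image in $M$. Suppose that $\sigma_1|_G\neq0$ and $\sigma_0^{n-1}|_G\neq0$. Then:
\begin{itemize}
\item[(i)] the general member of $N$ is broken;
\item[(ii)] $\dim N=2n-2$;
\item[(iii)] the elliptic components of the general members of $N$ sweep out a subvariety of $Y$ of dimension at least $2n-2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $e(\cC_b)$ is a union of rational curves for general $b\in\pi(G)$. For general $z\in G$, the points $\psi(z)$ and $\psi(\iota z)$ lie on this connected curve, so they are rationally equivalent. Lemma \ref{mumford}(i) gives $\sigma_1|_G=0$, a contradiction.

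Thus $e(\cC_b)$ has a non-rational component. Since $\cC_b$ is connected and nodal of arithmetic genus one, it consists of a smooth curve of genus one, mapping onto an elliptic curve, and trees of rational curves attached to it. There is at least one tree because $b\notin U$. By stability, no tree is contracted entirely.

(ii) We claim that for every $z\in Z$, with $b=\pi(z)$,
\begin{equation}\label{centroid}
k\bigl([\mu(z)]+[\mu(\iota z)]\bigr)=2\,c_1(e^*H)\cap[\cC_b]\quad\text{in }\CH_0(\cC_b).
\end{equation}
Take a smooth curve mapping to $Z$ which passes through $z$ and meets $\pi^{-1}(U)$, and pull the family $\cC$ back to it. Over the generic point of this curve, both sides of \eqref{centroid} are equal to $2k[s]$. The claim follows by specialization \cite[\S 20.3]{Ful}.

Pushing \eqref{centroid} forward to $Y$, we see that the class $[\psi(z)]+[\psi(\iota z)]\in\CH_0(Y)_\QQ$ depends only on the image of $z$ in $M$. The 2-form attached to this family of zero-cycles is $2\sigma_0$. As $\sigma_0^{n-1}|_G\neq0$, Lemma \ref{mumford}(ii) gives $\dim N\geq 2n-2$. Equality holds because $N\neq M$.

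(iii) By Lemma \ref{split},
$$\varphi^*\sigma^{n-1}+\iota^*\varphi^*\sigma^{n-1}=2\sigma_0^{n-1}.$$
So $\varphi^*\sigma^{n-1}$ has non-zero restriction to $G$ or to $\iota(G)$. These two divisors have the same image in $M$, and we may assume that we are in the first case.

For general $z\in G$, retract $\mu(z)$ to the genus one component of $\cC_{\pi(z)}$ by collapsing each tree to its attaching point, and then apply $e$. This defines a rational map $g:G\dashrightarrow Y$ whose image lies in the locus swept out by the elliptic components. The points $g(z)$ and $\psi(z)$ are rationally equivalent. Hence $[\psi(z)]$ is constant on the fibres of $g$. By Lemma \ref{mumford}(ii), the image of $g$ has dimension at least $2n-2$.
\end{proof}

\begin{remark}\label{dimension}
When $X=Y$ is smooth, no cutting of $M$ is needed. The normal sheaf $N_f$ of a general member $f:E\to X$ has degree zero and is generically generated by its sections. It is therefore trivial, and $\dim M\leq h^0(N_f)=2n-1$.
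\end{remark}

\section{Proof of Theorem \ref{main}}

We keep the notation of Section \ref{families}, and define holomorphic forms $\alpha_0,\alpha_1$ on $Z$ by \eqref{alphas}. The intersection number to be computed is
$$I=\int_Z h^2\cup[\alpha_1]\cup[\overline{\alpha_0}].$$
We first evaluate it using the involution.

\begin{lemma}\label{algebraic}
If $I\neq0$, then the conclusion of Theorem \ref{main} holds for $M$.
\end{lemma}

\begin{proof}
We have $\iota^*\alpha_0=\alpha_0$ and $\iota^*\alpha_1=-\alpha_1$. Applying $\iota^*$ to the integrand gives
$$I=-\int_Z(\iota^*h)^2\cup[\alpha_1]\cup[\overline{\alpha_0}].$$
Adding the two expressions for $I$ and using Lemma \ref{symmetric}, we get
\begin{equation}\label{localize}
2I=\sum_i a_i\int_{G_i}(h+\iota^*h)\cup[\alpha_1]\cup[\overline{\alpha_0}].
\end{equation}
If $I\ne0$, then for some $i$ both $\alpha_1$ and $\alpha_0$ have non-zero restriction to $G_i$. The same then holds for $\sigma_1$ and $\sigma_0^{n-1}$, and Lemma \ref{boundary} applies to $G_i$.
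\end{proof}

Now we evaluate $I$ using the metric. Let $Z^\circ\subset Z$ be the dense Zariski open set on which $\psi$ is an \'etale map to $Y_\reg$. We give $Z^\circ$ the K\"ahler metric $\psi^*\omega$.

\begin{proposition}\label{analytic}
There is a constant $c>0$, depending only on $n$, such that
$$I=-c\int_{Z^\circ}\bigl(|\alpha_0|^2-1\bigr)\,\psi^*\omega^{2n}\leq0 .$$
If $I=0$, then the restricted holonomy group of $(Y_\reg,\omega)$ preserves a complex subspace of dimension two of the tangent space.
\end{proposition}

\begin{proof}
The current $\psi^*\omega$ on $Z$ has bounded local potentials. Its Bedford--Taylor square therefore represents $h^2$ and puts no mass on $Z\setminus Z^\circ$ \cite{BT}. (If $Y$ is smooth, then $\psi^*\omega$ is a smooth form and this is clear.) Thus
$$I=\int_{Z^\circ}\psi^*\omega^2\wedge\alpha_1\wedge\overline{\alpha_0}
=c\int_{Z^\circ}\langle\alpha_1,\alpha_0\rangle\,\psi^*\omega^{2n}.$$
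The second equality is the usual formula for the Hermitian product of two forms of type $(2n-2,0)$. The constant is positive because $2n-2$ is even. By \eqref{normalform} and Lemma \ref{split}, Lemma \ref{wirtinger} applies at every point of $Z^\circ$. This gives the formula and the inequality.

Suppose that $I=0$. Then equality holds in Lemma \ref{wirtinger} at every point of $Z^\circ$. The planes $\ker\sigma_0$ form a holomorphic subbundle $P\subset T_{Z^\circ}$. Its symplectic complement $P'$ is also a holomorphic subbundle, and it coincides with the Hermitian complement. So $T_{Z^\circ}=P\oplus P'$ is an orthogonal decomposition into holomorphic subbundles. Such a decomposition is preserved by the Chern connection, which is the Levi-Civita connection because the metric is K\"ahler.

Hence a small open subset of $Y_\reg$ carries a parallel complex subbundle of rank two of its tangent bundle. A Ricci-flat K\"ahler metric is real analytic. Its local holonomy group at any point is therefore equal to its restricted holonomy group \cite[Chapter II, Theorem 10.8]{KN}. This proves the last assertion.
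\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Y=X$. The holonomy group of a Ricci-flat K\"ahler metric on $X$ is the connected group $Sp(n)$, acting irreducibly on $\CC^{2n}$ \cite{Bea83}. Since $2n>2$, it preserves no plane. So $I<0$ by Proposition \ref{analytic}, and Lemma \ref{algebraic} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{singular}}

We use the singular Beauville--Bogomolov decomposition \cite[Theorem 1.5]{HP}, together with the description of holonomy in \cite[Theorem B and Proposition F]{GGK}. They give a finite quasi-\'etale cover
$$A\times Y_1\times\dots\times Y_l\to Y,$$
where $A$ is an abelian variety and each $Y_i$ is an irreducible Calabi--Yau or symplectic variety with canonical singularities, of dimension $d_i\geq2$. The metric $\omega$ pulls back to a product metric. Its restricted holonomy group $K$ is a product of groups $SU(d_i)$ or $Sp(d_i/2)$. This group acts trivially on the tangent space of $A$, and by the standard representations on those of the $Y_i$.

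\begin{proof}[Proof of Theorem \ref{singular}]
If $\dim Y=2$, then $Y$ is an abelian surface or a K3 surface with ADE singularities. So assume that $\dim Y\geq4$, and that the conclusion of Theorem \ref{main} fails for some covering family. By Lemma \ref{algebraic} and Proposition \ref{analytic}, the group $K$ preserves a plane in the tangent space $T$ at a point of $Y_\reg$.

Write $T=T_1\oplus T_2\oplus T_3$, where the summands are the sums of the irreducible $K$-submodules of dimension one, two, and at least three. They correspond to $A$, to the two-dimensional factors $Y_i$, and to the remaining factors. Since $K$ is normal in the full holonomy group, the latter preserves each $T_j$. By Schur's lemma, the $T_j$ are mutually orthogonal for $\sigma$.

It follows that each non-zero $T_j$ determines a non-zero parallel 2-form on $Y_\reg$ which vanishes on the other two summands. These forms are holomorphic and linearly independent. As $h^0(Y_\reg,\Omega^2)=1$, only one of the $T_j$ is non-zero.

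The invariant plane rules out $T=T_3$. If $T=T_1$, the cover is an abelian variety. If $T=T_2$, it is a product of surfaces with canonical singularities, trivial canonical bundle and irregularity zero. These are K3 surfaces with at most ADE singularities.
\end{proof}

\section{Application to curves of small degree}

We now prove a more precise form of Corollary \ref{least}. Let $d_{\rm ell}$ and $d_{\rm rat}$ be the least $H$-degrees of an elliptic curve and of a rational curve on $X$. We set them equal to $\infty$ if there is no such curve.

\begin{theorem}\label{degrees}
Let $(X,H)$ be a polarized IHS variety of dimension at least four, and let $k$ be an integer. Suppose that the elliptic curves of degree at most $k$ are Zariski dense in $X$. Then
$$k\geq d_{\rm ell}+d_{\rm rat},$$
and the elliptic curves of degree at most $k-d_{\rm rat}$ sweep out a subset of codimension at most two.
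\end{theorem}

\begin{proof}
The normalization maps of the elliptic curves of degree at most $k$ form an open subset of a finite union of Kontsevich spaces. This set has finitely many irreducible components, so the closure of one of them is a covering family. By Theorem \ref{main}, this family contains broken curves whose elliptic components sweep out a subvariety of codimension at most two. The cycle $mE+R$ of a broken curve satisfies
$$k\geq H\cdot E+H\cdot R\geq H\cdot E+d_{\rm rat},$$
which gives both assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{least}]
We may assume that $X$ contains an elliptic curve. The first statement then follows from Theorem \ref{degrees} with $k=d_{\rm ell}$. If $X$ has Picard number one, the integral Hodge classes in $H_2(X,\ZZ)$ form a cyclic group modulo torsion. An elliptic curve of primitive class then has the least possible degree.
\end{proof}

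\begin{example}\label{sharp}
Let $S$ be a very general K3 surface with $\Pic(S)=\ZZ L$, and let $Y=S^{(n)}$, with the polarization induced by $L$. A curve on $Y$ determines a 1-cycle of the same degree on $S$, so its degree is a multiple of $L^2$. The elliptic curves $E\in|L|$ cover $S$ by \cite{MM}. Hence the curves $E+x_2+\dots+x_n$ cover $Y$. They have degree $L^2$, so they cannot break. This is the second exception in Theorem \ref{singular}.

For the first exception, take $S=(E\times E')/\pm1$, where $E$ and $E'$ are smooth elliptic curves. Apply the same construction to the images of the curves $E\times\{t\}$. All the resulting stable maps to $S^{(n)}$ have domain $E$, so none of them is broken. Here $(E\times E')^n\to S^{(n)}$ is a quasi-\'etale cover.
\end{example}

\begin{remark}
Let $X$ be of $K3^{[n]}$ type or of generalized Kummer type, with Picard number one. By \cite{MO}, the primitive curve class is represented by a rational curve. So the degenerations of Theorem \ref{main} cannot be excluded in higher degree for lack of rational curves. By Proposition \ref{analytic}, a negative answer to Pacienza's question would follow if the right hand side of \eqref{localize} were non-negative for all covering families on a very general $X$. We do not know whether this is the case.
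\end{remark}

\end{document}
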